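# Exact density bounds for anisotropic cosmologies with local fractal number counts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a region with fractal number counts and no symmetry, surrounded by a homogeneous background. Einstein's equations, with any $\Lambda\ge0$, bound the background density above and below by the energy crossing the observer's past light cone. This energy is that of the matter, plus a gravitational term which vanishes under isotropy and is of second order in the tidal field. If galaxies trace the mass, and the local dust is old, irrotational and not collapsing, then the background density is low unless the gravitational term is large, whether or not the Hubble law is linear. Exact solutions show that the bound is sharp, and that neither the age condition nor the gravitational term can be omitted.

PACS numbers: 9880H, 9880E, 0420J, 0440N

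## 1. Introduction

Over a limited range of distances $D$, the number of galaxies is often described by a fractal law

$$N\propto D^{\nu},\qquad 0<\nu<3, \tag{1}$$

with a transition to homogeneity at larger distances. The extent of this range has been disputed for many years (see [1, 2] and references therein). The question has a dynamical side, since Sandage, Tammann and Hardy [3] noticed that such a distribution should disturb the Hubble flow. Linear perturbation theory suggests that the disturbance is avoided if the mean density is very low or if most of the mass is smoothly distributed [4].

We study the problem in full general relativity, taking $D$ to be the area distance down the observer's past light cone. We assume that (1) holds between scales $D_f$ and $D_h$, and that at $D_h$ the cone has entered a Friedmann–Lemaître–Robertson–Walker (FLRW) region without forming caustics. We impose no symmetry on the interior or on its boundary, and we allow a cosmological constant.

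Relativistic fractal-count models were introduced by Ribeiro [5], using the spherically symmetric Lemaître–Tolman–Bondi (LTB) solutions. Humphreys, Matravers and Maartens [6] matched such models to FLRW with $\Lambda=0$. They found a nonlinear Hubble law in the parabolic case and a very low background density in the other cases. The second conclusion rests on numerical integrations with central density parameter $\Omega_c\le1$. They expected it to survive perturbation, and they left open the effects of a cosmological constant and of surface layers. Gromov *et al* [7] showed that a linear Hubble law in a fractal LTB model requires a non-simultaneous bang, and obtained low-density conditions when the bang is simultaneous. More recent exact fractal models [2, 8] are also spherically symmetric.

Without symmetry, a localized perturbation of FLRW obeys Traschen's integral constraints [9], which were extended to large perturbations as conservation laws relative to a background [10]. Our method comes instead from the light-cone theorem [11] and from the formula of Chruściel and Paetz for the Bondi mass of a cone [12] (see [13] for $\Lambda\ne0$). From these we take the idea of integrating the null structure equations in an affine foliation and applying the Gauss–Bonnet theorem. Stock [14] has used the Hawking energy of past light cones to define reference FLRW slices and to obtain lower bounds on FLRW densities, and Barbosa [15] has a mass formula based at the vertex. The fractal problem needs an *upper* bound on the density at a finite, non-round section. To our knowledge these works do not provide one.

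Our main result is the inequality

$$\Omega_h\le C\gamma\,b\,\Omega_*\left(\frac{D_f}{D_h}\right)^{3-\nu}+\frac{2CE}{H_0^2D_h^3}. \tag{2}$$

Here $\Omega_h$ is the background density parameter, and $b$ measures bias, with $b=1$ if galaxies trace the mass. The factors $C$ and $\gamma$ are explicit and close to 1 at low redshift. The number $\Omega_*$ depends only on $\Lambda$ and on the age and expansion rate of the dust at the observer, and it is of order unity for realistic ages. The gravitational energy $E\ge0$ vanishes in isotropic models, and we bound it by the mean square tidal field.

Thus the low-density result of [6] becomes an analytic inequality which requires neither isotropy, nor $\Lambda=0$, nor a linear Hubble law, nor a prescribed central density. In the isotropic case it also covers surface layers.

## 2. The cosmological model

In this section we relate the background density to the contents of the light cone. Fractal counts are not used until section 3. We set $G=c=1$ and use the signature $(-+++)$.

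Let $u_p$ be the observer's four-velocity at the event $p$. Each direction on the sky defines a past-directed null geodesic, with affine parameter $\lambda$ and tangent $k$ normalized by $g(k,u_p)=1$. A source with four-velocity $u$ has redshift $1+z=g(k,u)$. The area element of any section of the cone is $dA=D^2d\Omega$, and we write $Q=\partial D/\partial\lambda$. Our assumptions are as follows.

* (a) The metric is smooth (finitely many derivatives suffice) and satisfies $G_{ab}+\Lambda g_{ab}=8\pi T_{ab}$, with $\Lambda\ge0$ and the dominant energy condition.
* (b) A smooth section $S=\{\lambda=\lambda_S\}$ of the cone lies in an FLRW dust region, at a constant cosmic time. The density there is $\rho_h$ and the expansion rate is $H_h>0$.
* (c) No ray has a point conjugate to $p$ up to $S$, and $Q>0$ on $S$.

The function $\lambda_S$ may depend on direction, and $S$ need not be round. Its area is $A$, and a subscript $S$ denotes a value on it.

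We foliate the cone by the level sets of $s=\lambda/\lambda_S\in(0,1]$. The generator is $L=\lambda_Sk$, and a prime denotes differentiation along $L$. Let $\bar L$ be the future-directed outgoing null normal of the sections, with $g(L,\bar L)=2$. For $X$ tangent to a section,

$$\nabla_XL=\chi X+\zeta(X)L,\qquad \nabla_X\bar L=\bar\chi X-\zeta(X)\bar L,\qquad \nabla_L\bar L=-2\zeta . \tag{3}$$

The traces of $\chi$ and $\bar\chi$ are $\theta=2D'/D$ and $\bar\theta$. The trace-free part of $\chi$ is the shear $\sigma$. For trace-free symmetric tensors we use the norm for which the eigenvalues are $\pm|\sigma|$. With $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, the standard transport equations (see for example [16]) are

$$D''=-FD,\qquad F=4\pi T(L,L)+|\sigma|^2\ge0, \tag{4}$$

$$(D^2\sigma)'=-D^2\alpha,\qquad \zeta'=-2\chi\zeta+\beta . \tag{5}$$

Here $\alpha$ is the trace-free part of $g(R(\cdot,L)L,\cdot)$, and $\beta=\frac12g(R(L,\cdot)L,\bar L)$.

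We also need the equation for $\bar\theta$. Differentiating $\bar\chi(X,Y)$ for Lie-propagated $X,Y$, using (3) and taking the trace, gives

$$\bar\theta'=-\chi\cdot\bar\chi-2\,\mathrm{div}\,\zeta-2|\zeta|^2-B,\qquad B=\sum_Ag(R(e_A,L)\bar L,e_A), \tag{6}$$

where $e_1,e_2$ is an orthonormal tangent basis. Let $K$ be the Gauss curvature of a section, and $K_0$ the spacetime sectional curvature of its tangent plane. The Gauss equation and the definition of the Einstein tensor give

$$K=K_0+\tfrac12(\theta\bar\theta-\chi\cdot\bar\chi),\qquad G(L,\bar L)=-2K_0-B . \tag{7}$$

Put $e=-T(L,\bar L)$, which is non-negative by (a). Then

$$\bar\theta'+\theta\bar\theta=2K-2\,\mathrm{div}\,\zeta-2|\zeta|^2-8\pi e-2\Lambda . \tag{8}$$

The integral of the left side over a section is the derivative of $\oint\bar\theta\,dA$. Near the vertex $\bar\theta=O(s^{-1})$, $D=O(s)$, and $\sigma$ and $\zeta$ are bounded. The Gauss–Bonnet theorem therefore gives

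$$\frac12\oint_S\bar\theta\,dA=4\pi-\oint d\Omega\int_0^1\left(|\zeta|^2+4\pi e+\Lambda\right)D^2\,ds . \tag{9}$$

The matching to the background enters on $S$. For each ray define

$$\ell=\lambda_S(1+z_S),\qquad 1-\delta=\frac{D'(1)}{D_S}=\frac{\lambda_SQ_S}{D_S}.$$

On $S$ the FLRW velocity $u$ is normal to the section, so that $\ell\bar L=L/\ell+2u$. Also $\nabla_Xu=H_hX$ and $K_0=(8\pi\rho_h+\Lambda)/3$. Hence

$$\chi=(1-\delta)\mathbb 1+\sigma,\qquad \ell^2\bar\chi=(1-\delta+2H_h\ell)\mathbb 1+\sigma\qquad\text{on }S. \tag{10}$$

Integrating the Gauss equation (7) over $S$, we find

$$4\pi=\frac{8\pi\rho_h+\Lambda}{3}A+\oint_S\left[\frac12(1-\delta)\bar\theta-\frac{|\sigma|^2}{\ell^2}\right]dA . \tag{11}$$

Together (9)–(11) give the exact identity

$$\frac{8\pi}{3}\rho_hA=\oint d\Omega\left\{\int_0^1\left(|\zeta|^2+4\pi e\right)D^2ds+\Lambda J+\frac{D_S^2}{\ell^2}\Big[\delta(1-\delta+2H_h\ell)+|\sigma_S|^2\Big]\right\}, \tag{12}$$

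where $J=\int_0^1D^2ds-\frac13D_S^2$.

It remains to estimate $\delta$ and $J$. Both are controlled by $I=\int_0^1FD^2ds$, with no smallness assumption. By (4), $D$ is concave along each ray, with $D(0)=0$ and $D'(0)=\lambda_S$. By (c) it is increasing, and $D/s$ is non-increasing. In particular

$$sD_S\le D\le s\lambda_S,\qquad 0<Q_S\le\frac{D_S}{\lambda_S}\le1,\qquad 0\le\delta<1 . \tag{13}$$

Since $(D-sD')'=sFD$, we have $\delta D_S^2=\int_0^1sD_SFD\,ds$. It follows from (13) that

$$\frac{D_S}{\lambda_S}\,I\le\delta D_S^2\le I . \tag{14}$$

Next, (4) may be written as

$$D(s)-sD_S=\int_0^1\Gamma(s,\tilde s)F(\tilde s)D(\tilde s)\,d\tilde s,\qquad \Gamma=\min(s,\tilde s)\,[1-\max(s,\tilde s)] .$$

The kernel satisfies $D(s)\Gamma(s,\tilde s)\le s(1-s)D(\tilde s)$. For $s\ge\tilde s$ this holds because $D/s$ is non-increasing, and for $s\le\tilde s$ because $D$ is increasing. Therefore

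$$0\le J=\int_0^1(D^2-s^2D_S^2)\,ds\le2\int_0^1D(D-sD_S)\,ds\le2I\int_0^1s(1-s)\,ds=\frac I3 . \tag{15}$$

To interpret the remaining terms, consider the unit timelike vector $V=\frac12(\ell\bar L-L/\ell)$, which equals $u$ on $S$. The matter energy crossing the cone per unit solid angle, measured by $V$, is

$$\mathcal M=-\int_0^1T(V,L)D^2ds=\frac12\int_0^1\left[\ell e+\frac{T(L,L)}{\ell}\right]D^2ds . \tag{16}$$

Its gravitational counterpart is

$$\mathcal E=\frac1{8\pi}\int_0^1\left[\ell|\zeta|^2+\frac{|\sigma|^2}{\ell}\right]D^2ds+\frac{|\sigma_S|^2D_S^2}{8\pi\ell}. \tag{17}$$

Both are non-negative. We denote their integrals over the sky by $M$ and $E$. By definition,

$$\frac{8\pi}{\ell}(\mathcal M+\mathcal E)=\int_0^1\left(|\zeta|^2+4\pi e\right)D^2ds+\frac{I+|\sigma_S|^2D_S^2}{\ell^2}.$$

By (14) and (15), the expression in braces in (12) exceeds this by at most $(2H_h\ell+\frac13\Lambda\ell^2)I/\ell^2$. On the other hand, (14) gives $\delta(1-\delta)D_S^2\ge Q_SI$, so the expression in braces is at least $Q_S$ times this quantity. We conclude that *every spacetime satisfying* (a)–(c) *obeys*

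$$\boxed{\;\oint\frac{Q_S}{\ell}(\mathcal M+\mathcal E)\,d\Omega\;\le\;\frac13\rho_hA\;\le\;\oint\left(\frac1\ell+2H_h+\frac{\Lambda\ell}{3}\right)(\mathcal M+\mathcal E)\,d\Omega\;} \tag{18}$$

For a nearly round section at low redshift and with weak focusing, the two bounds agree and give $\frac{4\pi}3\rho_hD_S^3\approx M+E$.

Equation (11) also ties $H_h$ to the observed Hubble law. With angle brackets denoting the sky average on $S$, it reads

$$\left\langle\frac{Q^2}{(1+z)^2}+\frac{2H_hDQ}{1+z}+\frac{8\pi\rho_h+\Lambda}{3}D^2-\frac{|\sigma|^2D^2}{\ell^2}\right\rangle=1 . \tag{19}$$

If $1-Q$ and the last two terms are $O(z^2)$, then $H_h\langle D\rangle=\langle z\rangle+O(z^2)$.

Exact homogeneity of the exterior is not essential. Suppose that $K_0$ differs on $S$ from $(8\pi\rho_h+\Lambda)/3$ by $K_1$. Suppose also that a future unit normal $u$ of $S$ has tangential derivative $H_h\mathbb 1+\hat H$, where $\hat H$ is trace-free and $H_h>0$ may vary over $S$. The same calculation then adds $\oint_S(\sigma\cdot\hat H/\ell-K_1)\,dA$ to the right side of (12), and $1/8\pi$ times this to both bounds in (18).

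## 3. Fractal number counts

Now let the matter be dust, with the observer comoving. At $p$ the dust has density $\rho_c$, and the galaxies have number density $n_c$. Let $D_h$ and $D_-$ be the largest and smallest values of $D$ on $S$. The two count laws of [6] are, for $D\ge D_f$,

$$N=\frac{4\pi}{3}n_cD_f^{3-\nu}D^\nu\qquad\text{and}\qquad N=\frac{4\pi}{3}n_cD^3\left(1+\frac D{D_f}\right)^{\nu-3}. \tag{20}$$

We need only the all-sky count at the single distance $D_h$. For either law,

$$\Delta\equiv\frac{3N(D_h)}{4\pi n_cD_h^3}\le\left(\frac{D_f}{D_h}\right)^{3-\nu}. \tag{21}$$

Let $b$ be the mean rest mass per galaxy on the cone within $S$, including any dark matter, divided by its value $\rho_c/n_c$ at $p$. The element of rest mass on the cone is $\rho\,g(u,L)\,dA\,ds$. Its contribution to $M$ is weighted by the Lorentz factor

$$-g(u,V)=\frac12\left(w+\frac{1+|u_\perp|^2}{w}\right),\qquad w=\frac{1+z}{1+z_S}, \tag{22}$$

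where $u_\perp$ is the part of $u$ tangent to the section. Let $\gamma$ be the maximum of (22). Since $D$ increases along each ray, at most $N(D_h)$ galaxies lie within $S$. Thus $M\le\frac{4\pi}3\gamma b\Delta\rho_cD_h^3$, and (18) gives

$$\rho_h\le C\left(\gamma b\Delta\rho_c+\frac{3E}{4\pi D_h^3}\right),\qquad C=\frac{4\pi D_h^3}{A}\max_S\left(\frac1\ell+2H_h+\frac{\Lambda\ell}3\right). \tag{23}$$

If $z_S\ge0$, then (13) implies $D_-\le\ell\le(1+z_S)D_h/Q_S$, so that

$$C\le\left(\frac{D_h}{D_-}\right)^3\left[1+2H_hD_h+\frac{\Lambda D_h^2}{3}\max_S\frac{1+z}{Q}\right]. \tag{24}$$

We normalize densities with the observed Hubble constant:

$$\Omega_h=\frac{8\pi\rho_h}{3H_0^2},\qquad \Omega_c=\frac{8\pi\rho_c}{3H_0^2},\qquad \Omega_\Lambda=\frac{\Lambda}{3H_0^2}.$$

In [6] the value of $\Omega_c$ is an input. It can instead be bounded by Raychaudhuri's classical argument [17], under the following assumption.

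* (d) The dust has no vorticity at $p$, and its volume expansion rate there is $3H_c\ge0$. The observer's world line has been a regular dust world line for at least a proper time $t_*$.

The quantity $H_c$ is the sky average of $dz/dD$ at $D=0$, so a linear Hubble law means that $H_c=H_0$.

Write $\rho=\rho_ca^{-3}$ along the world line, and define

$$P(a)=H_c^2+H_0^2\left[\Omega_c\left(\frac1a-1\right)-\Omega_\Lambda(1-a^2)\right],\qquad \tau(\Omega_c)=\int_0^1\frac{da}{\sqrt{P(a)}}, \tag{25}$$

with $\tau=\infty$ if $P$ is not positive on $(0,1)$. The vorticity remains zero along the world line. Raychaudhuri's equation is then $\ddot a=\frac12dP/da-\frac23\Sigma^2a$, where $\Sigma$ is the shear scalar of the dust.

Suppose that $\tau<\infty$. Then either $H_c>0$, or $H_c=0$ and $dP/da<0$ at $a=1$. In both cases $\dot a>0$ just before $p$. While $\dot a>0$, the quantity $\dot a^2-P$ is non-increasing, and it vanishes at $p$. Going into the past we therefore have $\dot a\ge\sqrt P>0$. Thus $\dot a$ cannot vanish, and the density diverges within a time $\tau$. It follows that

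$$\Omega_c\le\Omega_*\equiv\sup\{\Omega:\tau(\Omega)\ge t_*\}. \tag{26}$$

Combining this with (23), we find that *every dust spacetime satisfying* (a)–(d) *obeys*

$$\boxed{\;\Omega_h\le C\gamma\,b\,\Delta\,\Omega_*+\frac{2CE}{H_0^2D_h^3}\;} \tag{27}$$

For fractal counts, (21) now gives (2).

Since $1-a^2\le2(1/a-1)$, we have $P\ge H_0^2(\Omega_c-2\Omega_\Lambda)(1/a-1)$. Integrating, we obtain

$$\Omega_*\le2\Omega_\Lambda+\left(\frac{\pi}{2H_0t_*}\right)^2\qquad\text{for every }H_c\ge0 . \tag{28}$$

Take $\Omega_\Lambda\le0.7$ and $H_0t_*\ge0.8$, which is about 12 Gyr for $H_0=65$ km s$^{-1}$ Mpc$^{-1}$. Then (28) gives $\Omega_*\le5.26$.

With a linear Hubble law we can do better. For $H_c=H_0$ and $\Omega_c=1$,

$$aP/H_0^2=1-\Omega_\Lambda(a-a^3)\ge0.73,$$

so that $H_0\tau(1)\le2/(3\sqrt{0.73})<0.8$. Since $\tau$ is non-increasing, $\Omega_*\le1$. The range of $\Omega_c$ explored in [6] is thus a consequence of the age.

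For illustration we use the scales of [6], namely $D_f=10$ Mpc and $D_h=323$ Mpc, with $H_0D_h=0.07$. Suppose that $0\le z\le0.07$, $|u_\perp|\le0.1$, $H_hD_h\le0.07$, $D_h/D_-\le1.02$ and $Q_S\ge0.99$. Then (22) and (24) give $C\gamma\le1.25$. The table lists the resulting upper bounds on the first term of (2) for $b=1$.

| fractal index $\nu$ | linear Hubble law | any $H_c\ge0$ |
|---|---|---|
| 1.0 | 0.0012 | 0.007 |
| 1.5 | 0.007 | 0.036 |
| 2.0 | 0.039 | 0.21 |
| 2.5 | 0.22 | 1.2 |

### 3.1. Isotropic fractal-count models

If the spacetime is isotropic about the observer, then $\sigma=\zeta=0$. Hence $E=0$ exactly, and $D_-=D_h$. Equations (4) and (8) reduce to

$$D''=-4\pi T(L,L)D,\qquad (D^2\bar\theta)'=2-(8\pi e+2\Lambda)D^2 .$$

These ordinary differential equations need less regularity than we assumed in (a). They hold for piecewise smooth metrics with bounded curvature at the centre. Across a timelike surface layer they hold as equations between measures, since the jumps in $D'$ and $\bar\theta$ are given by Israel's junction conditions [18]. The estimates (13)–(15) use only that $F\,ds$ is a non-negative measure.

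Thus (18) remains valid for layers that satisfy the dominant energy condition, with their energy included in $M$. In (27), the energy of any uncounted layer takes the place of $E$. A surface layer can therefore remove the low-density problem only by containing the missing mass itself.

For equal-mass galaxies and no uncounted matter, the two sides of (18) give

$$\frac{Q_S^2}{1+z_S}\,\Delta\,\Omega_c\le\Omega_h\le C\gamma\,\Delta\,\Omega_c . \tag{29}$$

The background density is therefore $\Delta\Omega_c$, up to corrections of relative order $z_S$. The cosmological constant appears in the upper bound only at relative order $\Lambda D_h^2$.

For the second law in (20), with $\Omega_c=0.2$ and $\nu=1,\,1.5,\,2,\,2.5$, the values of $\Delta\Omega_c$ are $0.00018$, $0.0010$, $0.0060$ and $0.035$. The numerical values reported in [6] are $0.0002$, $0.001$, $0.008$ and $0.04$. Some entries in the tables of [6] exceed $\Delta\Omega_c$ by up to about a half, which is more than the corrections in (29) account for. We have not traced this difference, which does not affect their qualitative conclusion.

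We now show that (27) is sharp, by reconstructing LTB models from their light-cone data as in [6, 19]. Fix $\Omega_c>0$, $0\le\Omega_\Lambda<1$, $\nu$ and $D_h/D_f$. Put $x=D/D_h$ and $\epsilon=H_0D_h$. For galaxies of mass $m$, we prescribe an exactly linear Hubble law and the second count law in (20):

$$z=\epsilon x,\qquad mN=\tfrac12\epsilon^2D_hx^3\omega_0(x),\qquad \omega_0=\Omega_c(1+xD_h/D_f)^{\nu-3}.$$

An LTB shell of areal radius $R$ obeys $\dot R^2=W^2-1+2M_B/R+\Lambda R^2/3$, where the Bondi mass satisfies $dM_B=Wm\,dN$. Write $M_B=\frac12\epsilon^2D_hx^3\omega(x)$, and define

$$\begin{gathered}
Q=1-\int_0^x\frac{(1+z)\,m\,dN}{D},\qquad Y=\frac{Q}{1+z},\qquad \frac{dt}{dx}=-\frac{D_h}{Y},\\
W=\frac12\left[Y+\frac{1-\epsilon^2x^2(\omega+\Omega_\Lambda)}{Y}\right],\qquad \frac{d(x^3\omega)}{dx}=W\,\frac{d(x^3\omega_0)}{dx},
\end{gathered} \tag{30}$$

with $t(0)=0$ and $M_B(0)=0$. Let the shell labelled $x$ pass through $R=D$ at time $t(x)$ with velocity $U=W-Y$. By the formula for $W$, this is consistent with the shell equation.

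On the curve $t=t(x)$ we have $R_{,x}=D_h-U\,dt/dx=D_hW/Y$. Hence $dt/dx=-R_{,x}/W$, so the curve is a radial light ray, and the count along it is $N$. If $\tilde z$ is the actual redshift, then $\tilde Q=(1+\tilde z)Y$ is the actual value of $dD/d\lambda$. By (4) it satisfies $d\tilde Q=-\tilde Q\,m\,dN/(YD)$. The function $Q$ satisfies the same linear equation with the same initial value, and so $\tilde z=z$.

Now $1-Q$ is $\epsilon^2x^2$ times a smooth function. The last equation in (30) is linear in $x^3\omega$, with smooth coefficients and a source divisible by $x^2$. Consequently $\omega$, $v=U/(\epsilon x)$ and $H_0t$ are smooth functions of $(x,\epsilon)$ for $0\le x\le1$ and small $\epsilon$. At $\epsilon=0$ they equal $\omega_0$, $1$ and $0$. At the centre $\omega=\Omega_c$ and $v=1$, so the central world line has age exactly $\tau(\Omega_c)$, with $H_c=H_0$.

At $x=1$ we attach the FLRW model with $\rho_h=3M_B/(4\pi D_h^3)$ and $H_h=U/D_h$. It has the same $M_B$, $W$ and $R(t)$ at the boundary, so there is no surface layer. Its density parameter is

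$$\Omega_h=\omega(1)=\Delta\,\Omega_c\,[1+O(\epsilon)] .$$

These models have no shell crossings between the bang and the light cone. To see this, set $H_0=1$ and $R=xD_ha$. For $a\le1$ each shell obeys

$$\dot a^2=\Pi(a,x)\equiv v^2+\omega\left(\frac1a-1\right)-\Omega_\Lambda(1-a^2),$$

and $\Pi$ is bounded away from zero when $\epsilon$ is small. Differentiating $t=t(x)-\int_a^1\Pi^{-1/2}d\tilde a$ at fixed $t$ gives

$$a_{,x}=\sqrt{\Pi(a,x)}\left\{-\frac{dt}{dx}-\int_a^1\left[v\frac{dv}{dx}+\frac12\frac{d\omega}{dx}\left(\frac1{\tilde a}-1\right)\right]\Pi^{-3/2}\,d\tilde a\right\}. \tag{31}$$

Here $d\omega/dx$ is bounded above by a negative constant, while $dt/dx$ and $dv/dx$ are $O(\epsilon)$. For $a\le\frac12$ the braces are therefore positive when $\epsilon$ is small. For $a\ge\frac12$ the prefactor is bounded, so $a_{,x}\ge-O(\epsilon)$. In both cases $R_{,x}=D_h(a+xa_{,x})>0$.

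Two conclusions follow. First, choose $\Omega_c=\Omega_*$, for any $t_*<\tau(0)$. Since $C\gamma\to1$ as $\epsilon\to0$, *the bound* (27) *is attained in the low-redshift limit*.

Second, choosing $\Omega_c=\Omega/\Delta$ produces any desired background density $\Omega$ in that limit, together with fractal counts and an exactly linear Hubble law. *The age condition therefore cannot be omitted.* The alternative stated in [6] holds only with a restriction on the central density. These models evade it by having a young centre, which is the mechanism identified in [7].

### 3.2. Anisotropic fractal-count models

Without isotropy we must estimate $E$. Suppose that the distortion of the rays is moderate, in the sense that $|\sigma|\le D'/(2D)$. Then both eigenvalues of $\chi$ are at least $D'/(2D)$, and the second equation in (5) gives $(D|\zeta|)'\le D|\beta|$. Using also the first equation in (5) and the monotonicity of $D$, we obtain

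$$D|\sigma|\le\int_0^sD|\alpha|\,d\tilde s,\qquad D|\zeta|\le\int_0^sD|\beta|\,d\tilde s .$$

By the Cauchy–Schwarz inequality, $D^2|\sigma|^2\le s\int_0^1D^2|\alpha|^2d\tilde s$, and similarly for $\zeta$. Substitution in (17) gives

$$E\le\frac1{16\pi}\oint d\Omega\int_0^1\left(\frac{3|\alpha|^2}{\ell}+\ell|\beta|^2\right)D^2ds . \tag{32}$$

The quantities $\alpha/\ell^2$ and $\beta/\ell$ are components of the Riemann tensor in the frame of $V$, and both vanish under isotropy. Thus $E$ is of second order in any smooth perturbation of an isotropic model, which confirms the expectation of [6].

The estimate also applies to finite departures from isotropy. Let $\mathcal K^2$ be the mean of $3|\alpha|^2/\ell^4+|\beta|^2/\ell^2$ with respect to the volume element $\ell\,dA\,ds$. If $z_S\ge0$, then $D\le s\ell$, so the total volume is at most $\frac{4\pi}3\ell_{\max}^3$. Hence $E\le\frac1{12}\ell_{\max}^5\mathcal K^2$, and the last term of (27) satisfies

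$$\frac{2CE}{H_0^2D_h^3}\le\frac C6\left(\frac{\ell_{\max}}{D_h}\right)^5(H_0D_h)^2\left(\frac{\mathcal K}{H_0^2}\right)^2 . \tag{33}$$

For the parameters of the table this is less than $0.0016\,(\mathcal K/H_0^2)^2$. Tidal fields of order $H_0^2$ therefore leave the density low. Adding $0.25$ to $\Omega_h$ would require $\mathcal K>12H_0^2$.

Nevertheless *the gravitational term cannot be omitted from* (18). To show this we use a result of Chruściel and Delay [20, theorem 2.1 and section 3], based on Corvino's gluing method [21]. For any finite order of differentiability, there are non-flat time-symmetric vacuum initial data on $\mathbb R^3$ which are arbitrarily close to flat data and exactly Schwarzschild for $r\ge1$. Their mass $\mu$ is positive by the positive mass theorem [22], and it tends to zero as the data become flat.

Take $\Lambda=0$ and such a sequence of data. By Cauchy stability, the developments converge to Minkowski spacetime on compact sets. They are exactly Schwarzschild in the domain of dependence of $\{r>1\}$, which tends to $\{r>1+|t|\}$. Place the observer at $t=\frac52$, $r=0$. The past light cone crosses $r=2$ near $t=\frac12$, within the Schwarzschild region.

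Fix $0<\eta<\frac1{10}$. Near the part of the cone with $r>1.9$, replace the metric by the parabolic LTB solution

$$R^{3/2}=r^{3/2}+\tfrac32\sqrt{2\mu\varphi(r)}\;t .$$

Here $\varphi$ is smooth and non-decreasing, with $\varphi=1$ for $r\le2$ and $\varphi=(r/2)^3$ for $r\ge2+\eta$. This solution is Schwarzschild of mass $\mu$ for $r\le2$, so it joins smoothly to the interior. For $r\ge2+\eta$ it is Einstein–de Sitter.

For small $\mu$ the cone is nearly flat, and (a)–(c) hold with $S$ near $r=2+2\eta$. As $\mu\to0$,

$$C\to1,\qquad \frac M\mu\to(1+\eta)^3-1,\qquad \frac{4\pi\rho_hD_h^3}{3\mu}\to(1+\eta)^3 .$$

By taking $\eta$ small, we make the matter an arbitrarily small fraction of the mass that the background requires. By (18) the remainder is $E$, which here is carried by gravitational waves.

## 4. Conclusion

The low-density problem of fractal-count cosmologies does not depend on spherical symmetry. For any cone that reaches an FLRW region without caustics and is still expanding there, (18) bounds the background density on both sides by the energy crossing the cone. With fractal counts and an old, irrotational, non-collapsing centre, this gives (2), which is sharp at low redshift. A positive cosmological constant affects the bound only through $\Omega_*$ and a correction of order $\Lambda D_h^2$. A nonlinear Hubble law raises it by at most the finite factor allowed by (28).

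For non-relativistic dust motions and a nearly round section, three ways of obtaining a high background density remain. The centre may violate (d), as in the models of section 3.1. The cone may carry a large gravitational energy, as in the example of section 3.2. Or the galaxies may fail to trace the mass, the excess being either distributed or held in a layer. The last possibility, favoured in [6], can now be quantified. For the parameters of the table, with a linear Hubble law and negligible $E$, the value $\Omega_h=0.3$ requires $b>7$ if $\nu=2$, and $b>40$ if $\nu=1.5$.

Like the models of [6], our analysis applies to a matter distribution smoothed over individual galaxies. Extending (18) to cones with caustics remains open.

## References

[1] Hogg D W *et al* 2005 *Astrophys. J.* **624** 54

[2] Cosmai L, Fanizza G, Sylos Labini F, Pietronero L and Tedesco L 2019 *Class. Quantum Grav.* **36** 045007 (arXiv:1810.06318)

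[3] Sandage A, Tammann G A and Hardy E 1972 *Astrophys. J.* **172** 253

[4] Baryshev Yu V, Sylos Labini F, Montuori M, Pietronero L and Teerikorpi P 1998 *Fractals* **6** 231

[5] Ribeiro M B 1992 *Astrophys. J.* **388** 1; 1993 *Astrophys. J.* **415** 469

[6] Humphreys N P, Matravers D R and Maartens R 1998 Exact isotropic cosmologies with local fractal number counts, arXiv:gr-qc/9804025

[7] Gromov A, Baryshev Yu, Suson D and Teerikorpi P 2001 *Grav. Cosmol.* **7** 140 (arXiv:gr-qc/9906041)

[8] Pastén E and Cárdenas V H 2022 A fractal LTB model cannot explain dark energy, arXiv:2212.04529

[9] Traschen J 1985 *Phys. Rev.* D **31** 283

[10] Katz J, Bičák J and Lynden-Bell D 1997 *Phys. Rev.* D **55** 5957 (arXiv:gr-qc/0504041)

[11] Choquet-Bruhat Y, Chruściel P T and Martín-García J M 2009 *Class. Quantum Grav.* **26** 135011

[12] Chruściel P T and Paetz T-T 2014 The mass of light-cones, arXiv:1401.3789

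[13] Chruściel P T and Ifsits L 2016 The cosmological constant and the energy of gravitational radiation, arXiv:1603.07018

[14] Stock D 2020 Applications of the Hawking energy on lightcones in cosmology, arXiv:2010.07896

[15] Barbosa M G 2026 Bondi–Sachs formalism on past light cones and an analogue of the integral mass formula, arXiv:2611.08958

[16] Klainerman S and Rodnianski I 2005 *Invent. Math.* **159** 437

[17] Raychaudhuri A 1955 *Phys. Rev.* **98** 1123

[18] Israel W 1966 *Nuovo Cimento* B **44** 1

[19] Mustapha N, Hellaby C and Ellis G F R 1997 *Mon. Not. R. Astron. Soc.* **292** 817

[20] Chruściel P T and Delay E 2002 *Class. Quantum Grav.* **19** L71 (arXiv:gr-qc/0203053)

[21] Corvino J 2000 *Commun. Math. Phys.* **214** 137

[22] Schoen R and Yau S-T 1979 *Commun. Math. Phys.* **65** 45
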